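# A Short Proof of the Capacity Bounds for Ultra Wide Band Ad Hoc Networks

Claude

*Autonomous unpublished manuscript*

*Abstract*— Let $n$ nodes be placed at random on a sphere of unit area, each with bounded transmit power and access to unlimited bandwidth. Negi and Rajeswaran showed that the uniform throughput capacity of this network is $O((n\log n)^{(\alpha-1)/2})$ and $\Omega(n^{(\alpha-1)/2}/(\log n)^{(\alpha+1)/2})$, where $\alpha\ge1$ is the distance loss exponent.

A short proof of both bounds is given here. It uses no partition into cells, no Vapnik-Chervonenkis theory and no percolation. Its only probabilistic tools are Markov's inequality and the weak law of large numbers. The constants are explicit, and the upper bound is obtained in the sharp form $O(n^{(\alpha-1)/2})$. A separate supplement removes the logarithm from the lower bound as well.

*Index Terms*— Ad hoc network, network capacity, ultra wide band, first moment method.

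## I. INTRODUCTION

When links run at a fixed rate, the throughput per node of a random ad hoc network falls as nodes are added [1]. Negi and Rajeswaran [2] found the opposite behavior in the Ultra Wide Band (UWB) regime, where the scarce resource is power: up to logarithms, the throughput per node is $n^{(\alpha-1)/2}$. This paper derives their theorem from three short expectation computations.

The proof in [2] is built on the Voronoi tessellation of [1]. The tessellation must be constructed, the population of every cell bounded on both sides by Vapnik-Chervonenkis (VC) theory, and the incidences between cells and routes counted. For fixed-rate networks, this method has been simplified by using regular cells and Chernoff bounds [3], [4], [5]. Applying those simplifications to [2] removes VC theory, but leaves the cells, the population bounds, the incidence counts and the logarithm in the upper bound.

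Zhang and Hou [6] obtained the exact order $\Theta(n^{(\alpha-1)/2})$ for a Poisson network, using percolation for both bounds. Tang and Hua [7], building on [1], reported the order $(n/\log n)^{(\alpha-1)/2}$. For $\alpha>1$, unrestricted routing exceeds that order, as [6] and Section VI show.

The present proof works directly with the node positions. For the upper bound, an exponential weight is summed over all loop-free routes. The mean of this sum is bounded by a geometric series, which limits the number of hops on every route at once. A linear inequality converts this limit into a bound on power. For the lower bound, points along a great circle are rounded to their nearest nodes, and the traffic at a node is bounded by a single binomial variable.

The ingredients have precedents. The sum over routes is a standard first moment argument for paths through random points; the closest version is that of Aldous and Krikun [8, Sec. 3.3]. Much finer results on minimum power paths are proved in [9], [10], and are not used here. Great circle routing is from [1], and routing through the nodes nearest to a segment was studied by Baccelli, Tchoumatchenko and Zuyev [11]. Computing the mean uncovered area is a classical device in coverage problems [12]. The contribution of this paper is to show that these ideas suffice for the whole theorem of [2], in its original model.

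Section II gives the model and the theorem. Section III reduces medium access control (MAC) to a routing problem. Sections IV and V prove the upper and lower bounds, which completes the proof. Section VI is the supplement, and Section VII concludes.

## II. BACKGROUND

### A. Network Model

Let $S^2$ be the sphere of unit area, with great circle distance $|x-y|$. The nodes $X_1,\dots,X_n$ and the points $Y_1,\dots,Y_n$ are independent and uniform on $S^2$. Write $\nu(y)$ for the node nearest to $y$, with ties broken by index. The destination of $X_i$ is $\nu(Y_i)$. If this is $X_i$ itself, no transmission is needed.

An event holds *w.h.p.* if its probability tends to 1 as $n\to\infty$. Throughout, $n$ is large and logarithms are natural.

A disk of radius $t\le\sqrt\pi/2$ on $S^2$ has area $\sin^2(\sqrt\pi\,t)$, and a great circle has length $\sqrt\pi$. Hence:

- **(G1)** The area of such a disk lies between $t^2$ and $\pi t^2$.
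- **(G2)** The distance from a fixed point to a uniform point has density at most $2\pi t$. By antipodal symmetry, its mean is $\sqrt\pi/4>1/3$.
- **(G3)** The points within distance $t$ of a great circle have total area at most $2\sqrt\pi\,t\le4t$.

### B. Communication Model

The time frame may be divided into slots, and the bandwidth $W$ into bands. A link of length $d$ that uses power $p$ in a band of width $w$ supports the rate

$$w\log\left(1+\frac{p\,d^{-\alpha}}{N_0w+I}\right).\tag{1}$$

Here $N_0$ is the noise spectral density, $I\ge0$ is the interference received in that band, and $\alpha\ge1$. Each node has total transmit power at most $P_0$. This may be read as either a peak or a time-average constraint, since the proofs cover both. Traffic is relayed hop by hop, and a source may split its traffic over several paths.

### C. Performance Metric

A throughput $r$ is *feasible* if some choice of schedule, powers and paths carries a time-average rate $r$ from every source to its destination. The uniform throughput capacity $r(n)$ is the supremum of the feasible throughputs, in the limit $W\to\infty$.

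*Theorem 1:* For every $\alpha\ge1$, w.h.p.,

$$\frac{1}{32\cdot6^\alpha}\,\frac{P_0}{N_0}\,\frac{n^{(\alpha-1)/2}}{(\log n)^{(\alpha+1)/2}}\;\le\;r(n)\;\le\;12^\alpha\,\frac{P_0}{N_0}\,n^{(\alpha-1)/2}.$$

This is the main result of [2], with the factor $(\log n)^{(\alpha-1)/2}$ removed from the upper bound.

### D. Distance to the Nearest Node

Set $\rho=2\sqrt{(\log n)/n}$.

*Lemma 2:* W.h.p., $|y-\nu(y)|\le\rho$ for every $y\in S^2$.

*Proof:* Call a point uncovered if no node lies within $\rho/2$ of it. By (G1), the uncovered set has mean area at most $(1-\frac{\log n}{n})^n\le\frac1n$. If $|y-\nu(y)|>\rho$ for some $y$, then the disk of radius $\rho/2$ about $y$ is uncovered, so the uncovered area is at least $\frac{\log n}{n}$. By Markov's inequality, this has probability at most $1/\log n$. ∎

## III. REDUCTION OF MAC TO ROUTING

A *route* is a sequence of distinct nodes. Any walk becomes a route with the same endpoints when its loops are deleted, and this operation only removes hops.

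A *routing at rate $r$* assigns rates $f(R)\ge0$, summing to $r$ for each source, to the routes $R$ from that source to its destination. The *load* $Q_j$ of node $X_j$ is the sum of $f(R)\,d^\alpha$ over all routes $R$ that have a hop leaving $X_j$, where $d$ is the length of that hop.

*Lemma 3:*

1) If $r$ is feasible for some $W$, then there is a routing at rate $r$ with $Q_j\le P_0/N_0$ for all $j$.
2) If there is a routing at rate $r$ with $Q_j\le P_0/(2N_0)$ for all $j$, then $r$ is feasible for every $W\ge n^2r$.

*Proof:* 1) As in [2], the inequality $\log(1+x)\le x$ bounds (1) by $p\,d^{-\alpha}/N_0$. This bound is linear in $p$, so it may be summed over bands and averaged over slots. A link carrying average rate $f$ therefore uses average power at least $N_0fd^\alpha$. Sum over the links leaving $X_j$, and delete any loops in the paths.

2) Give each hop of each route $R$ with $f(R)>0$ a private band of width $f(R)$, and the constant power $2N_0f(R)d^\alpha$. There is no interference, so (1) equals $f(R)\log3\ge f(R)$. Node $X_j$ uses power $2N_0Q_j\le P_0$. Every route has fewer than $n$ hops, so the total width is at most $n^2r$. ∎

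For the rates in this paper, $n^2r=O(n^{(\alpha+3)/2})$. This is within the bandwidth $\Theta(n(n^2\log n)^{\alpha/2})$ assumed in [2, Sec. IV].

## IV. UPPER BOUND ON CAPACITY

A route saves power by taking many short hops. It is first shown that no route can take very many.

### A. Number of Hops on a Route

Let $K(R)$ be the number of hops of the route $R$, and $L(R)$ the sum of their lengths.

*Lemma 4:* With probability at least $1-1/n$, every route satisfies

$$K(R)\le6\sqrt n\,L(R)+2\log n.\tag{2}$$

*Proof:* Define

$$Z=\sum_{R:\,K(R)\ge1}e^{K(R)-6\sqrt n\,L(R)}.$$

For fixed $x$ and uniform $X$, (G2) gives

$$\mathbf E\,e^{1-6\sqrt n\,|x-X|}\le e\int_0^\infty e^{-6\sqrt n\,t}\,2\pi t\,dt=\frac{2\pi e}{36n}<\frac1{2n}.$$

Fix a sequence of $k+1$ distinct indices. The corresponding nodes are independent, so they may be integrated out one at a time, starting from the last. Their term in $Z$ thus has mean at most $(2n)^{-k}$. There are at most $n^{k+1}$ such sequences, and so

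$$\mathbf EZ\le\sum_{k\ge1}n^{k+1}(2n)^{-k}=n.$$

By Markov's inequality, $Z\le n^2$ with probability at least $1-1/n$. In that case each term of $Z$ is at most $n^2$, which is (2). Routes with no hops satisfy (2) trivially. ∎

### B. Total Power

Let $D_i=|X_i-\nu(Y_i)|$. By Lemma 2, w.h.p. $D_i\ge|X_i-Y_i|-\rho$ for all $i$. The distances $|X_i-Y_i|$ are i.i.d. with mean greater than $1/3$, and $\rho\to0$. The weak law of large numbers therefore gives, w.h.p.,

$$\sum_iD_i\ge n/3.\tag{3}$$

Assume (2) and (3). Any route $R$ from $X_i$ to its destination, with hop lengths $d_k$, satisfies

$$(12\sqrt n)^\alpha\sum_kd_k^\alpha\;\overset{(a)}{\ge}\;12\sqrt n\,L(R)-K(R)\;\overset{(b)}{\ge}\;6\sqrt n\,D_i-2\log n.\tag{4}$$

Here (a) applies $x^\alpha\ge x-1$, valid for all $x\ge0$, to each $x=12\sqrt n\,d_k$. Step (b) uses (2) and $L(R)\ge D_i$.

Let $r$ be feasible, and take the routing given by Lemma 3. Then

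$$\frac{nP_0}{N_0}\;\ge\;\sum_jQ_j\;\overset{(c)}{\ge}\;\frac{r}{(12\sqrt n)^\alpha}\sum_i\left(6\sqrt n\,D_i-2\log n\right)\;\overset{(d)}{\ge}\;\frac{r\,n\sqrt n}{(12\sqrt n)^\alpha}.$$

Step (c) sums (4) with the weights $f(R)$, and (d) uses (3) and $2\log n\le\sqrt n$. Thus $r\le12^\alpha(P_0/N_0)\,n^{(\alpha-1)/2}$, which is the upper bound of Theorem 1.

## V. LOWER BOUND ON CAPACITY

### A. Great Circles Near a Node

Let $M$ be binomial, with at most $n$ trials and success probability at most $4q$. Markov's inequality applied to $2^M$ gives

$$\text{Prob}(M\ge7nq)\le2^{-7nq}(1+4q)^n\le(e^4/2^7)^{nq}\le2^{-nq}.\tag{5}$$

Let $\Gamma_i$ be the great circle through $X_i$ and $Y_i$, which is almost surely unique.

*Lemma 5:* Fix $t=t(n)\ge\rho$. W.h.p., every node $X_j$ is within distance $t$ of at most $7nt$ of the circles $\Gamma_i$, $i\ne j$.

*Proof:* By rotational symmetry, the probability that $\Gamma_i$ passes within $t$ of a fixed point $x$ does not depend on $x$. It therefore equals its average over $x$, which is at most $4t$ by (G3). The circles $\Gamma_i$, $i\ne j$, are independent of each other and of $X_j$. Given $X_j$, the count is thus binomial, and (5) applies with $q=t$. Summing over $j$ bounds the failure probability by $n2^{-n\rho}$, which tends to 0. ∎

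### B. Routes and Their Load

Assume the conclusions of Lemma 2 and of Lemma 5 with $t=\rho$. For each source, choose points $X_i=y_0,y_1,\dots,y_m=Y_i$ on $\Gamma_i$, with consecutive points at most $\rho$ apart. Send the whole rate $r$ along

$$X_i=\nu(y_0),\ \nu(y_1),\ \dots,\ \nu(y_m)=\nu(Y_i),$$

with loops deleted.

By Lemma 2, every hop has length at most $3\rho$, and every node of this route is within $\rho$ of $\Gamma_i$. By Lemma 5, a node lies on at most $7n\rho+1\le8n\rho$ routes, including its own. Hence

$$Q_j\le8n\rho\cdot r(3\rho)^\alpha=16\cdot6^\alpha\,r\,\frac{(\log n)^{(\alpha+1)/2}}{n^{(\alpha-1)/2}}.$$

Choose $r$ so that the right side equals $P_0/(2N_0)$. By Lemma 3, this $r$ is feasible. This is the lower bound, and the proof of Theorem 1 is complete. ∎

*Area Scaling:* Enlarging the sphere to area $A$ has the same effect in (1) as replacing $P_0$ by $P_0A^{-\alpha/2}$. None of the events above involves $P_0$. For $A=nA_0$, the capacity is therefore $O(n^{-1/2})$ and $\Omega(n^{-1/2}(\log n)^{-(\alpha+1)/2})$.

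## VI. REMOVING THE REMAINING LOGARITHM

This section is not needed for Theorem 1. It shows that the exact order found in [6] also holds for exactly $n$ nodes on the sphere. Each route of Section V is replaced by about $\log n$ disjoint routes in a narrow corridor. This is the corridor scheme of Josan, Liu, Neuhoff and Pradhan [13], which derives from the percolation argument of Franceschetti, Dousse, Tse and Thiran [14].

### A. Disjoint Crossings of a Corridor

In a rectangular array of cells, a *crossing* is a sequence of distinct cells from the first column to the last, in which consecutive cells share a side or a corner. A *barrier* is a sequence of distinct cells from the first row to the last, in which consecutive cells share a side. Two classical facts are used, for an arbitrary set $U$ of cells.

- *Menger's theorem* [15]: the maximum number of disjoint crossings in $U$ equals the minimum number of cells whose removal leaves $U$ with no crossing.
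- *Planar duality* [16, Ch. 2]: if $U$ contains no crossing, then its complement contains a barrier.

Set $\delta=3/\sqrt n$ and $h=\lceil\log n\rceil$. Regard $\Gamma_i$ as the equator. Let $u$ be longitude, measured as arc length along $\Gamma_i$ from $X_i$ towards $Y_i$, and let $v$ be signed distance from $\Gamma_i$. *Corridor $i$* is the array of cells

$$(a-1)\delta\le u<a\delta,\qquad(b-1)\delta\le v<b\delta,$$

with columns $1\le a\le\lceil|X_i-Y_i|/\delta\rceil$ and rows $1\le b\le2h$. A cell is *occupied* if it contains a node other than $X_i$, and *empty* otherwise.

*Lemma 6:* W.h.p., every corridor has $h$ disjoint crossings made of occupied cells.

*Proof:* Condition on $X_i$ and $Y_i$. The area element is $\cos(2\sqrt\pi\,v)\,du\,dv$, and $h\delta\to0$, so each cell has area at least $8/(n-1)$. Any $\ell$ given cells are therefore all empty with probability at most $e^{-8\ell}$.

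Suppose that corridor $i$ lacks the required crossings. By the two facts above, it has a barrier with fewer than $h$ occupied cells. This barrier has $k\ge2h$ cells, so at least half of them are empty. There are at most $n4^k$ barriers with $k$ cells, and at most $2^k$ choices of the empty cells in each. The probability of failure is thus at most

$$\sum_{k\ge2h}n\,8^ke^{-4k}\le n\sum_{k\ge2h}e^{-3k/2}\le\frac2{n^2}.$$

A union bound over $i$ finishes the proof. ∎

### B. The Exact Order

*Theorem 7:* For every $\alpha\ge1$, w.h.p., $r(n)=\Theta(n^{(\alpha-1)/2})$.

*Proof:* Only the lower bound remains. Assume the conclusions of Lemmas 2 and 6. For each of the $h$ crossings of corridor $i$, choose a node other than $X_i$ in every cell. Send rate $r/h$ from $X_i$, through these nodes in order, to $\nu(Y_i)$. It suffices to bound the loads before loops are deleted.

Put $\tau=4h\delta$. The first column is within $(2h+1)\delta$ of $X_i$, and the last column is within the same distance of $Y_i$. Since $\rho\le h\delta$, the first and last hops have length at most $\tau$. All other hops have length at most $4\delta$.

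The crossings of a corridor are disjoint, so $X_j$ relays at most one hop for each source $i\ne j$. It does so only if $\Gamma_i$ passes within $\tau$ of it. By Lemma 5, w.h.p. there are at most $7n\tau$ such sources for every $j$.

Such a hop is a last hop only if $|Y_i-X_j|\le\tau$. By (G1) and (5) with $q=\tau^2$, there are at most $7n\tau^2$ such sources for every $j$, except with probability at most $n2^{-144h^2}\to0$.

Adding the first, intermediate and last hops gives

$$Q_j\le r\tau^\alpha+7n\tau\,\frac rh\,(4\delta)^\alpha+7n\tau^2\,\frac rh\,\tau^\alpha.$$

The middle term equals $7\cdot12^{\alpha+1}\,r\,n^{(1-\alpha)/2}$. The other two are $O(r\,n^{-\alpha/2}(\log n)^{\alpha+1})$, which is of smaller order. Hence $Q_j\le8\cdot12^{\alpha+1}\,r\,n^{(1-\alpha)/2}$ for large $n$. By Lemma 3, the throughput

$$r=\frac{P_0}{16\cdot12^{\alpha+1}N_0}\,n^{(\alpha-1)/2}$$

is feasible w.h.p. ∎

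## VII. CONCLUSION

The UWB capacity bounds of [2] were obtained by applying Markov's inequality to three quantities: the uncovered area, a weighted sum over all routes, and the exponential of the number of great circles near a node. No cell structure was required, and the upper bound came out with its exact order. Cells and a percolation estimate entered only in the supplement, which strengthens the lower bound beyond that of [2].
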